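# Bott–Samelson classes on $G/P$ from one relation on the projective line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenart, Zainoulline and Zhong proved that, in any equivariant oriented cohomology theory, the right Hecke action generates the Bott–Samelson classes of $G/P$ from the class of a point. Their proof rests on the structure theory of the formal affine Demazure algebra. We give a short proof that uses none of this theory. The recursion follows from a single linear relation on $\mathbb P^1$. The basis theorem and the algebraic description of $\mathtt h_T(G/P)$, which were previously inputs, then follow by a triangularity argument.

## 1. Setting and statement

Let $G\supset P\supset B\supset T$ be a split semisimple group over a field $k$ of characteristic $0$, a parabolic subgroup, a Borel subgroup and a split maximal torus. Let $\Sigma^+$ be the roots of $B$ and $W$ the Weyl group. Write $\alpha_i$, $s_i$, $P_i$ for the simple roots, simple reflections and minimal parabolic subgroups.

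Let $J$ be the set of simple roots defining $P$, with root subsystem $\Sigma_J$, Weyl group $W_J$, and minimal coset representatives $W^J$. Put
$$M=G/P,\qquad \Phi=\Sigma^-\setminus\Sigma_J .$$
The set $\Phi$ is $W_J$-stable. The $T$-fixed points of $M$ are the cosets $v\in W/W_J$, and the tangent weights at $v$ are $v\Phi$.

### The cohomology theory

As in [LZZ], $\mathtt h_T$ is an equivariant oriented cohomology theory in the sense of [CZZ2, §§2–3], with formal group law $F$ over a ring $R$. Its coefficient ring is
$$S=\mathtt h_T(\operatorname{Spec}k)=R[[x_{\lambda_1},\dots,x_{\lambda_r}]].$$
Here the $\lambda_j$ form a basis of the characters, $x_\lambda$ is the first Chern class of $\lambda$, and $x_{\lambda+\mu}=F(x_\lambda,x_\mu)$. The group $W$ acts by $w(x_\lambda)=x_{w\lambda}$. We keep the standing assumption of [CZZ1, CZZ2] that $x_\alpha$ is a non-zero-divisor for each root $\alpha$, so that $S\subset Q:=S[x_\alpha^{-1}:\alpha\in\Sigma]$.

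We use only the following basic properties of $\mathtt h_T$ on smooth quasi-projective $T$-varieties.

* **(H1)** Pull-backs and projective push-forwards are functorial and $S$-linear, and satisfy base change in transversal squares. This covers flat pull-backs and disjoint subvarieties.
* **(H2)** For a representation $E$ of $T$, restriction to the origin is an isomorphism $\mathtt h_T(E)\cong S$. For a smooth closed $T$-subvariety $C\subset U$, the sequence $\mathtt h_T(C)\to \mathtt h_T(U)\to \mathtt h_T(U\setminus C)$ is exact.
* **(H3)** The class of a fixed point restricts, at that point, to the product of the $x_\lambda$ over its tangent weights.
* **(H4)** Let ${}^wZ$ denote $Z$ with $t\in T$ acting as $w^{-1}tw$. Change of groups gives isomorphisms $\mathtt h_T(Z)\to \mathtt h_T({}^wZ)$ that commute with pull-backs and push-forwards and act on $S$ as $w$.

For $\xi\in \mathtt h_T(M)$, let $\bar\xi:W/W_J\to S$ be its restriction to the fixed points.

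The Bott–Samelson map $f_I:Z_I\to M$ of a word $I=(i_1,\dots,i_l)$ is defined recursively. The variety $Z_\emptyset$ is the point $eP$, and
$$Z_{(i,I)}=P_i\times^B Z_I,\qquad f_{(i,I)}[p,z]=p\,f_I(z).$$
Each $Z_I$ is a smooth projective $B$-variety. The *Bott–Samelson class* is $\zeta_I=(f_I)_*1$.

### The operators

Let $Q_W=\bigoplus_{w\in W}Q\delta_w$ be the twisted group ring, with $\delta_wq=w(q)\delta_w$. For $\alpha=\alpha_i$ and $s=s_i$, put
$$Y_i=\frac1{x_{-\alpha}}+\frac1{x_\alpha}\delta_s,\qquad X_i=\frac1{x_\alpha}(\delta_s-1).$$
Write $Y_I=Y_{i_1}\cdots Y_{i_l}$ and $X_I=X_{i_1}\cdots X_{i_l}$, and let $I^{-1}$ be the reversed word. The *formal affine Demazure algebra* $\mathbf D\subset Q_W$ is generated by $S$ and the $Y_i$.

The ring $Q_W$ acts in two ways on functions $f:W\to Q$:
$$(q\delta_w\odot f)(v)=q\,w\big(f(w^{-1}v)\big),\qquad (q\delta_w\bullet f)(v)=v(q)\,f(vw).\tag{1}$$
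The first is the *right Hecke action*. We check in §4 that it agrees with the definition in [LZZ]. It preserves the functions on $W/W_J$, which we view as functions on $W$.

Put $\langle\sum q_w\delta_w,f\rangle=\sum q_wf(w)$ and
$$\mathbf D_J^\star=\{f:W/W_J\to Q\ \mid\ \langle z,f\rangle\in S\text{ for all }z\in\mathbf D\}.$$
This is the $S$-dual of the image of $\mathbf D$ in the free $Q$-module on $W/W_J$, denoted $\mathbf D^\star_{F,J}$ in [LZZ].

Let $\mathrm{pt}_J$ be the function equal to $\prod_{\beta\in\Phi}x_\beta$ on $W_J$ and to $0$ elsewhere, and let $\mathrm{pt}=\mathrm{pt}_\emptyset$. Finally, put
$$x_\Pi=\prod_{\beta\in\Sigma^-}x_\beta,\qquad x_J=\prod_{\beta\in\Sigma_J^-}x_\beta,\qquad A_Jf=\Big(\sum_{u\in W_J}\delta_u\,x_J^{-1}\Big)\bullet f .$$

**Theorem.** *For every $J$ and every word $I$, reduced or not, the following hold.*

**(a)** $\bar\zeta_I=Y_I\odot\mathrm{pt}_J$.

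**(b)** $A_J(Y_{I^{-1}}\bullet\mathrm{pt})=Y_I\odot\mathrm{pt}_J$ *and* $A_J(X_{I^{-1}}\bullet\mathrm{pt})=X_I\odot\mathrm{pt}_J$.

**(c)** *The module $\mathbf D_J^\star$ contains $\mathrm{pt}_J$ and is stable under the $\odot$-action of $\mathbf D$, in particular under all $X_i$ and $Y_i$.*

**(d)** *The map $\xi\mapsto\bar\xi$ is an isomorphism $\mathtt h_T(G/P)\to\mathbf D_J^\star$. For any choice of reduced words $I_w$, both $\{Y_{I_w}\odot\mathrm{pt}_J\}_{w\in W^J}$ and $\{X_{I_w}\odot\mathrm{pt}_J\}_{w\in W^J}$ are $S$-bases.*

The left sides in (b) are the classes $\zeta_I^J$ and $\hat\zeta_I^J$ of [LZZ]. Thus (a)–(c) give the main theorem of that paper (Theorem 3.12, in §3.3), for both families of classes and for both the geometric and the algebraic definition of Bott–Samelson classes. Part (d) is quoted there from earlier work. We prove it too, so that no difficulty is left in a citation.

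## 2. Previous proofs, and what is new

For Chow groups and singular cohomology, the action and the recursion are due to Brion [B, §6], Peterson and Knutson [K]; see also Tymoczko [T].

For general $\mathtt h$ the theorem is due to Lenart, Zainoulline and Zhong [LZZ]. The last step of their proof is short, but it is built on these results of Calmès, Zainoulline and Zhong:

1. $\mathbf D^\star_\emptyset$ is free of rank one over $\mathbf D$ under $\bullet$ [CZZ1, Theorem 10.13]. Together with an anti-involution of $\mathbf D$, this is used to define $\odot$.
2. $A_J$ preserves $\mathbf D_\emptyset^\star$, and its image is $(\mathbf D_\emptyset^\star)^{W_J}=\mathbf D_J^\star$ [CZZ1, Corollaries 12.1 and 14.6, Lemma 15.1].
3. The parabolic basis theorem [CZZ1, Theorem 14.3].
4. The fixed-point formulas for Bott–Samelson classes of $G/B$ and for push-forward to $G/P$, and the isomorphism $\mathtt h_T(G/P)\cong\mathbf D_J^\star$ [CZZ2, §§7–8].

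The later accounts [LSZZ, LZeZ] take (1) as the definition, but refer back to this theory. Mihalcea, Naruse and Su [MNS] give a geometric treatment for cohomology and $K$-theory. They pass to $G/B$ and use the classical recursion there, together with the commutation of the two actions. Kumar, Rimányi and Weber [KRW, Theorem 6.4] obtain an analogous recursion for elliptic classes from a fixed-point formula on the Bott–Samelson variety. I know of no earlier proof for general $\mathtt h$ that is independent of this structure theory.

**What is new is the proof**, which uses none of 1–4.

* Part (a) is proved directly on $G/P$ from the relation (2) below. It needs no Demazure algebra, no fixed-point integration formula, and no push-forward formula for $\mathbb P^1$-bundles or for $G/B\to G/P$.
* The usual order of deduction is reversed. Integrality of the point class follows from (a) by evaluation at $e$. Stability under $\odot$ is a one-line Leibniz rule. Part (d) then follows from triangularity and the action of $w_0$.

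The idea of comparing the two fixed fibres of $P_i\times^BZ\to\mathbb P^1$ is Brion's, for Chow groups. Relation (2) takes the place of his rational equivalence. Part (b) is the commutation argument of [LZZ, MNS], and I claim no novelty for it. It is not used in the proofs of (a), (c) or (d).

## 3. Proof of (a)

By (H1) and (H3), $\bar\zeta_\emptyset=\mathrm{pt}_J$. It remains to show that $\bar\zeta_{(i,I)}=Y_i\odot\bar\zeta_I$. Write $\alpha=\alpha_i$ and $s=s_i$, and let $n\in P_i(k)$ represent $s$.

**A relation on $\mathbb P^1$.** The line $P_i/B$ has fixed points $0=eB$ and $\infty=nB$, with tangent weights $-\alpha$ and $\alpha$. The complement of $\infty$ is a representation of $T$ with origin $0$.

The class $x_{-\alpha}-[0]$ vanishes at $0$ by (H3). By (H2) it vanishes on the complement of $\infty$, and hence equals $c\,[\infty]$ for some $c\in S$. Restricting to $\infty$ gives $x_{-\alpha}=c\,x_\alpha$. Therefore
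$$x_{-\alpha}\cdot1=[0]+\frac{x_{-\alpha}}{x_\alpha}\,[\infty]\qquad\text{in }\mathtt h_T(P_i/B).\tag{2}$$

**Transport to $M$.** Pull (2) back along the fibre bundle $Z_{(i,I)}\to P_i/B$ and push it forward to $M$. By (H1), the class $1$ becomes $\zeta_{(i,I)}$, and $[0]$ and $[\infty]$ become the classes of the two fibres mapping to $M$.

The fibre over $0$ consists of the points $[1,z]$. It is $Z_I$ with the map $f_I$, so its class is $\zeta_I$.

The fibre over $\infty$ consists of the points $[n,z]$. Since $t[n,z]=[n,(n^{-1}tn)z]$, it is ${}^sZ_I$, with the map
$${}^sZ_I\xrightarrow{\,f_I\,}{}^sM\xrightarrow{\ n\ }M .$$
The second arrow is a $T$-isomorphism taking the fixed point $sv$ to $v$. By (H4), the class of this fibre restricts at $v$ to $s(\bar\zeta_I(sv))$.

Restricting the resulting identity to $v$ and dividing by $x_{-\alpha}$, we get
$$\bar\zeta_{(i,I)}(v)=\frac{\bar\zeta_I(v)}{x_{-\alpha}}+\frac{s\big(\bar\zeta_I(sv)\big)}{x_\alpha}=(Y_i\odot\bar\zeta_I)(v).\qquad\square$$

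## 4. Proof of (b)

The two actions commute: applying $p\delta_u\odot$ and $q\delta_w\bullet$ to $f$, in either order, gives
$$v\mapsto p\,v(q)\,u\big(f(u^{-1}vw)\big).$$

Let $z$ be $X_i$ or $Y_i$, so that $z=a+x_\alpha^{-1}\delta_s$ with $a\in Q$. The functions $z\odot\mathrm{pt}$ and $z\bullet\mathrm{pt}$ are supported on $\{e,s\}$, and both have value $ax_\Pi$ at $e$. Their values at $s$ are $s(x_\Pi)/x_\alpha$ and $x_\Pi/x_{-\alpha}$. These agree because $s$ permutes $\Sigma^-\setminus\{-\alpha\}$. So $z\odot\mathrm{pt}=z\bullet\mathrm{pt}$.

For such elements $z_1,\dots,z_l$, commutation and induction give
$$z_1\cdots z_l\odot\mathrm{pt}=z_l\bullet(z_1\cdots z_{l-1}\odot\mathrm{pt})=z_l\cdots z_1\bullet\mathrm{pt}.\tag{3}$$
From $(A_Jf)(v)=\sum_{u\in W_J}f(vu)/vu(x_J)$ we read off $A_J\mathrm{pt}=\mathrm{pt}_J$. Since $A_J$ commutes with $\odot$, applying it to (3) proves (b). $\square$

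**Comparison of definitions.** In [LZZ] the right Hecke action is defined by
$$z\odot(z'\bullet\mathrm{pt})=z'\iota(z)\bullet\mathrm{pt},\qquad \iota(q\delta_w)=\delta_{w^{-1}}\,q\,w(x_\Pi)/x_\Pi .$$
The action (1) satisfies this rule. Indeed, it commutes with $\bullet$, and both $q\delta_w\odot\mathrm{pt}$ and $\iota(q\delta_w)\bullet\mathrm{pt}$ are supported at $w$ with value $q\,w(x_\Pi)$.

## 5. Proof of (c)

Again write $\alpha=\alpha_i$ and $s=s_i$.

**Two facts about power series.** The formal inverse of $F$ is $-x+O(x^2)$. So $x_{-\alpha}/x_\alpha$ is a unit of $S$, and $Y_i-X_i=x_\alpha^{-1}+x_{-\alpha}^{-1}$ lies in $S$. Hence $\mathbf D$ is also generated by $S$ and the $X_i$. It contains $\delta_s=1+x_\alpha X_i$, and thus every $\delta_w$.

Next, $s(a)-a\in x_\alpha S$ for all $a\in S$. This holds for $a=x_\lambda$, since $s\lambda-\lambda\in\mathbb Z\alpha$. It follows in general because any power series $a$ satisfies $a(y)-a(x)\in(y_1-x_1,\dots,y_r-x_r)$. The rule
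$$Y_i\,a=s(a)\,Y_i+\frac{a-s(a)}{x_{-\alpha}}$$
now shows that the $Y_I$, over all words $I$, span $\mathbf D$ as a left $S$-module.

**The point class.** For $z=\sum q_w\delta_w$, both $\langle z,\mathrm{pt}_J\rangle$ and $(z\odot\mathrm{pt}_J)(e)$ equal $\sum_{w\in W_J}q_w\prod_{\beta\in\Phi}x_\beta$, because $\Phi$ is $W_J$-stable. By (a),
$$\langle Y_I,\mathrm{pt}_J\rangle=(Y_I\odot\mathrm{pt}_J)(e)\in S.\tag{4}$$
Hence $\mathrm{pt}_J\in\mathbf D_J^\star$.

**Stability.** Elements of $S$ act by scalar multiplication, so it suffices to treat $X_i$. Let $f\in\mathbf D_J^\star$ and $z\in\mathbf D$, and put $a=\langle\delta_sz,f\rangle\in S$. Formula (1) gives $\langle z,\delta_s\odot f\rangle=s(a)$. Therefore
$$\langle z,X_i\odot f\rangle=\frac{s(a)-\langle z,f\rangle}{x_\alpha}=\frac{s(a)-a}{x_\alpha}+\langle X_iz,f\rangle\in S.\qquad\square$$

## 6. Proof of (d)

For a coset $v$, let $\ell(v)=|v\Phi\cap\Sigma^+|$, the length of its minimal representative, and put
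$$e_v^\pm=\prod_{\beta\in v\Phi\cap\Sigma^\pm}x_\beta .$$
The longest element $w_0$ exchanges $\Sigma^+$ and $\Sigma^-$, so
$$\ell(w_0v)=|\Phi|-\ell(v),\qquad e^+_{w_0v}=w_0(e_v^-).\tag{5}$$

**Triangularity.** Let $w\in W^J$ and $I_w=(i_1,\dots,i_l)$. The roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ enumerate $w\Sigma^-\cap\Sigma^+=w\Phi\cap\Sigma^+$. Expanding the products therefore gives
$$X_{I_w},\ Y_{I_w}\ \in\ \frac1{e_w^+}\,\delta_w+\sum_{u\in W,\ \ell(u)<\ell(w)}Q\,\delta_u.\tag{6}$$
Let $\{\eta_w\}$ be either of the two families in (d). It lies in $\mathbf D_J^\star$ by (c). By (6), $\eta_w(w)=e_w^-$, and $\eta_w$ vanishes at all other cosets of length at least $\ell(w)$. Since the $e_w^-$ are non-zero-divisors, the $\eta_w$ are linearly independent.

**The $\eta_w$ span $\mathbf D_J^\star$.** Let $0\ne f\in\mathbf D_J^\star$, and let $w$ be a coset of maximal length in its support. Let $u\in W^J$ represent $w_0w$. The function $g=\delta_{w_0}\odot f$ lies in $\mathbf D_J^\star$ by (c), and vanishes at cosets of length less than $\ell(u)$ by (5). So (5) and (6) give
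$$w_0\big(f(w)/e_w^-\big)=g(u)/e_u^+=\langle Y_{I_u},g\rangle\in S .$$
Thus $f(w)/e_w^-\in S$. Subtracting this multiple of $\eta_w$ removes $w$ from the support of $f$, and otherwise changes $f$ only at shorter cosets. After finitely many such steps we reach $0$. Hence both families are bases.

**The $\zeta_{I_w}$ span $\mathtt h_T(M)$.** We use the standard facts about Bruhat cells [J, II.13]. For $w\in W^J$, the cell $C_w=BwP/P$ is $T$-isomorphic to a representation of dimension $\ell(w)$, and its boundary is a union of cells of smaller dimension. The map $f_{I_w}$ sends $Z_{I_w}$ onto $\overline{C_w}$ and is an isomorphism over $C_w$.

List $W^J$ as $w_1,\dots,w_m$ by non-decreasing length, and put $U_j=\bigcup_{t\ge j}C_{w_t}$. Then $U_j$ is open, $C_{w_j}$ is closed in $U_j$, and $\zeta_{I_{w_j}}|_{U_j}=[C_{w_j}]$. By (H2), this class generates the kernel of $\mathtt h_T(U_j)\to \mathtt h_T(U_{j+1})$ over $S$. Descending induction from $U_{m+1}=\emptyset$ to $U_1=M$ shows that the $\zeta_{I_w}$ span $\mathtt h_T(M)$.

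By (a), the $S$-linear map $\xi\mapsto\bar\xi$ takes this spanning family to a basis of $\mathbf D_J^\star$. It is therefore an isomorphism. $\square$

## 7. Arbitrary formal group laws

The objects $S$, $\mathbf D$ and $\mathbf D_J^\star$ make sense for any formal group law $F$ over any commutative ring $R$ for which the $x_\alpha$ are non-zero-divisors. Parts (b), (c) and the basis statement in (d) hold in this generality.

Indeed, their proofs used geometry only for (4). That statement holds over the Lazard ring $\mathbb L$, by (a) applied to equivariant algebraic cobordism ([HM]; [CZZ2, §2]). The homomorphism $\mathbb L\to R$ classifying $F$ induces a $W$-equivariant homomorphism $Q_{\mathbb L}\to Q$ that sends $x_\lambda$ to $x_\lambda$ and $S_{\mathbb L}$ into $S$. It carries (4) for $\mathbb L$ to (4) for $F$.
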